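# Regulator Dependence of the Equation of State of a Strongly Interacting many-Boson System at Leading Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** A leading-order contact interaction fitted to the $^4$He dimer and trimer has been reported to give the energy of the bulk liquid within 5%, and to approach its pair distribution function as the cutoff $\Lambda$ grows. We prove that at large cutoff such an interaction can give any bulk energy. For every density and every real number $\epsilon$, a repulsive Gaussian three-body regulator with all cutoffs at least $\Lambda$ reproduces the dimer and the trimer and yields exactly $\epsilon$ per particle. The bulk energy can also be made to diverge while any finite set of droplet energies changes arbitrarily little. Whenever the system remains bound, the pair distribution function develops a short-distance peak instead of a correlation hole.

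---

An effective interaction is predictive to the extent that its results do not depend on the arbitrary choices made in defining it. For bosons with a large scattering length, Effective Field Theory (EFT) contains at Leading Order (LO) a two-body and a three-body contact term [1]. Each is smeared by a regulator, and its strength is fitted to one binding energy. The shape of the regulator is expected to become irrelevant when the cutoffs are sent to infinity. If this holds for any number of particles, the dimer and the trimer determine the LO equation of state. Liquid $^4$He is the simplest test of this expectation, which also underlies the use of contact forces in nuclear matter.

Numerical work has mostly supported it. Cutoff convergence was found for up to six atoms by Bazak et al. [2]. Madeira et al. [3] recently reached fifteen atoms and proposed applying the same interaction to the bulk. At unitarity, Carlson et al. [4] obtained a bulk energy per particle about 90 times that of the trimer and argued that this ratio is universal. De-Leon and Pederiva [5] simulated the liquid for $\Lambda\le0.33/a_0$. They found $-7.4$ K per atom, against the measured $-7.17$ K, and attributed the difference to higher orders. They also concluded that the pair distribution function $g(r)$ tends to that of the HFDHE2 potential [6] as $\Lambda\to\infty$.

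Sensitivity to the three-body force has been seen numerically by Yan and Blume [7] and by Kievsky et al. [8], but for forces of fixed finite range. The rigorous results of Refs. [9,10] concern the stabilizing effect of a three-body repulsion. To our knowledge, it has remained open whether the bulk energy becomes regulator independent when all cutoffs are removed.

In this letter we prove that it does not, and we find its full range. In units $\hbar^2/m=1$ the Hamiltonian is

$$
H_N=T+\sum_{i<j}V(r_{ij})+D\sum_{i<j<k}w_{ijk},\qquad T=-\tfrac12\sum_i\nabla_i^2,\qquad V(r)=-\gamma\Lambda^2e^{-\Lambda^2r^2}. \tag{1}
$$

A triple has three cyclic choices of Jacobi vectors $\mathbf x=\mathbf r_i-\mathbf r_j$ and $\mathbf y=(2\mathbf r_k-\mathbf r_i-\mathbf r_j)/\sqrt3$. Its hyperradius is given by $R^2=x^2+y^2=\frac23(r_{ij}^2+r_{ik}^2+r_{jk}^2)$. We take

$$
w=e^{-\Lambda_0^2R^2}+\sum_{\rm cyc}e^{-\Lambda_x^2x^2-\Lambda_y^2y^2}. \tag{2}
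$$

The first term alone, with $\Lambda_0=\Lambda$, is the regulator of Refs. [3,5], which we call *standard*. The second alone, with $\Lambda_y^2=3\Lambda_x^2$, is that of Ref. [2]. We call (2) *$K$-admissible* if $\Lambda_x,\Lambda_y\ge\Lambda$ and $\Lambda\le\Lambda_0\le K\Lambda$. Each of its Gaussians is then at least as narrow as the standard one.

Let $E_N$ be the ground-state energy in free space. As in Ref. [5], $\gamma$ and $D$ are fitted to $E_2=-B_2$ and $E_3=-B_3$. Any values $0\le B_2<B_3$ are allowed, and $B_2=0$ means that the dimer is at threshold. The bulk energy $e(\rho)$ is the lower limit, as $N\to\infty$, of the ground-state energy per particle in a hard-wall cube of volume $N/\rho$. The proofs work equally for the upper limit. Our results are the following.

- **(A)** For every $\rho>0$ and every real $\epsilon$ there is a $K$ such that, for all large $\Lambda$, some $K$-admissible regulator gives $e(\rho)=\epsilon$ exactly. These Hamiltonians satisfy $H_N\ge-C'N$, with $C'$ independent of $N$ and $\Lambda$.
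- **(B)** There is an absolute integer $N_*$ such that, for each $N\ge N_*$, the energy $E_N$ takes every sufficiently negative value in the same sense. So does the saturation energy $\inf_NE_N/N$.
- **(C)** Fix $\rho>0$, $\eta>0$ and $N_1$. Keep $\Lambda_0=\Lambda$ and the value of $D$ fitted with the standard regulator. There are fixed ratios $\Lambda_x/\Lambda$ and $\Lambda_y/\Lambda$ for which $e(\rho)\to+\infty$ as $\Lambda\to\infty$, while for large $\Lambda$ every $E_N$ with $N\le N_1$ is within $\eta$ of its standard value.
- **(D)** Fix $K$ and $B>0$. There are $c',s_1>0$ with the following property. For all large $\Lambda$, all $K$-admissible regulators, all $N$, and all states with $\langle H_N\rangle\le-BN$, a particle has on average at least $c's$ neighbors within distance $s$, for $1/\Lambda\le s\le s_1$.

Below, $c$ and $C$ are positive absolute constants. Primed constants may depend on the fixed data, but not on $\Lambda$. "Large $\Lambda$" and $o(1)$ refer to $\Lambda\to\infty$ with those data fixed. Wave functions may be taken real.

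Our main tool is a Jastrow factorization, used as in the Dirichlet-form approach to contact forces [11]. Let $f(r)>0$ be equal to 1 for $r\ge\delta$. Put $F=\prod_{i<j}f(r_{ij})$ and $\psi=F\phi$. Integration by parts gives

$$
\Big\langle\psi\Big|T+\sum V\Big|\psi\Big\rangle=\int F^2\Big[\tfrac12|\nabla\phi|^2+\Big(\sum_{i<j}Q(r_{ij})-X\Big)\phi^2\Big],\qquad Q=V-\frac{\nabla^2f}{f}, \tag{3}
$$

where $X=\sum_i\sum_{j<k}\nabla_i\ln f(r_{ij})\cdot\nabla_i\ln f(r_{ik})$, with $j,k\ne i$. We will often use the fact that $r_{ij},r_{ik}\le d$ implies $R\le2d$. Here it gives $|X|\le3M^2\mathcal N_3$, where $M=\sup|f'/f|$ and $\mathcal N_3$ counts the triples with $R\le2\delta$.

As is usual in stability estimates [12], divide space into cubic cells of diameter $\delta$, with occupations $n_\nu$. The arithmetic-geometric mean inequality and $n^2\le2n+3\binom n3$ give

$$
\sum_{i<j}e^{-r_{ij}^2/\delta^2}\le C\sum_\nu n_\nu^2\le C(N+\mathcal N_3),\qquad \sum_{i<j<k}e^{-R^2/\delta^2}\le C\sum_\nu n_\nu^3. \tag{4}
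$$

Consequently, if a pair potential $U$ satisfies $Q+U\ge-qe^{-r^2/\delta^2}$, every normalized $\psi$ obeys

$$
\Big\langle T+\sum(V+U)\Big\rangle\ge\tfrac12\int F^2|\nabla\phi|^2-CqN-(Cq+3M^2)\langle\mathcal N_3\rangle. \tag{5}
$$

The pair functions come from the two-body problem. Let $\kappa=\sqrt{B_2}\le\Lambda$. The coupling $\gamma$ increases with $\kappa/\Lambda$, so it is bounded. Write the dimer wave function as $e^{-\kappa r}p(r)/r$, with $p\ge0$, $p(0)=0$ and $p(\infty)=1$. The radial equation and its integrated form are

$$
p''=Vp+2\kappa p',\qquad p'(r)=\int_r^\infty|V(t)|\,e^{-2\kappa(t-r)}p(t)\,dt. \tag{6}
$$

Thus $p$ increases, and

$$
c\min(\Lambda r,1)\le p\le\min(C\Lambda r,1),\qquad (1-p)+\frac{p'}{\Lambda}+\frac{|p''|}{\Lambda^2}\le Ce^{-\Lambda^2r^2}. \tag{7}
$$

The upper bounds follow from (6) and $p\le1$. They imply $p(r_1)\ge\frac12$ at some $r_1=C/\Lambda$. Since $e^{-2\kappa r}p'$ decreases, $p(r)\ge e^{-2\kappa r_1}r/(2r_1)$ for $r\le r_1$, which gives the lower bound. From (7) and $(rp'-p)'=rp''$ we also have $|p'/p-1/r|\le C\Lambda$.

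Fix a smooth function $0\le\chi\le1$, equal to 1 on $[0,\frac12]$ and to 0 on $[1,\infty)$. For a positive function $v$, set

$$
f(r)=1-\chi(r/\delta)+\chi(r/\delta)\,\frac{p(r)v(r)}r. \tag{8}
$$

For $r\ge\delta$ we have $Q=V\ge-o(1)e^{-r^2/\delta^2}$. Wherever $f$ is proportional to $pv/r$, Eq. (6) gives

$$
Q=-2\kappa\frac{p'}p-\frac{(p^2v')'}{p^2v}. \tag{9}
$$

We use three choices of $v$. For the last two we always take $\kappa\delta\le c$.

(i) If $v=\delta$, then $Q\le0$ outside $[\delta/2,\delta]$.

(ii) If $v=2\delta-r$, then $Q=2(p'/p)(1/v-\kappa)\ge0$ for $r<\delta/2$, and $|Q|\le C/\delta^2$ on $[\delta/2,\delta]$. So (5) holds with $U=0$, $q=C/\delta^2$ and $M=O(\Lambda)$.

(iii) Let $0<a\le\delta$ and $1/(\Lambda^2a)\le s\le a/2$. Define

$$
v(r)=a-r+2\int_0^r\frac{u}{p^2},\qquad u(r)=\min\Big(1,\frac{I(r)}{I(s)}\Big),\qquad I(r)=\int_0^rp^2 .
$$

We have $v\ge a-r$ for $r\le s$ and $v'\ge1$ for $r\ge s$. Hence $v\ge\max(a/2,r)$, and $f\ge c$ everywhere. Next, (7) gives

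$$
I(r)\le rp(r)^2,\qquad I(s)\ge cs\min(\Lambda s,1)^2,\qquad p^{-2}-1\le C/(\Lambda r)^2 .
$$

Therefore $|v-r|\le a+2s+s^2/I(s)+C/(\Lambda^2s)\le Ca$, and in particular $\kappa v\le1$ for $r\le\delta$. For $r<\delta/2$, Eq. (9) now gives

$$
Q=\frac{2p'}p\Big(\frac1v-\kappa\Big)-\frac{2\,\mathbf 1(r<s)}{I(s)\,v}\ge-U,\qquad U=\frac{4\,\mathbf 1(r<s)}{a\,I(s)}. \tag{10}
$$

On $[\delta/2,\delta]$, the function $pv-r$ equals a constant of size at most $Ca$, up to terms that are $o(1)$ together with two derivatives. There $f\le C$ and $|Q|\le Ca/\delta^3$. Finally, $|v'|\le1+2s/I(s)\le C(1+\Lambda^2a^2)$. So (5) holds with this $U$, with $q=Ca/\delta^3$ and $M=O(\Lambda^2)$, uniformly in $s$.

We turn to the three-body problem, where $T=-\nabla_x^2-\nabla_y^2$ after removal of the center of mass. We need the following form of the Thomas collapse [13].

*There is an $r_0>0$ such that, for all large $\Lambda$, some symmetric state has $\langle T+\sum V\rangle\le-2B_3$ and vanishes whenever one of the three distances $y$ is below $r_0$.*

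To prove it, we start from Efimov's solution [14]. With $x=R\sin\omega$ and $h$ smooth and compactly supported, put

$$
\Psi=\frac{h(\ln R)}{R^2}\,\Phi,\qquad \Phi=\sum_{\rm cyc}\frac{\sinh[\sigma(\pi/2-\omega)]}{\sin2\omega},\qquad \sigma\cosh\frac{\pi\sigma}2=\frac8{\sqrt3}\sinh\frac{\pi\sigma}6 .
$$

A root $\sigma>0$ exists, because the right side is the larger for small $\sigma$ and the smaller for large $\sigma$. The function $\Psi$ is smooth away from the sets $x=0$. There $R^{-2+i\sigma}\Phi$ is harmonic, so $\nabla^2\Psi=R^{-4}(h''+\sigma^2h)\Phi$. Near $x=0$ the function $x\Psi$ is Lipschitz, and the equation for $\sigma$ says that its radial derivative in $\mathbf x$ is $O(x)$.

Choose $h$ broad enough that $\int(h'^2-\sigma^2h^2)<0$. Then choose $\delta$ so that $R>2\delta$ on the support of $\Psi$, which makes $X=0$. Use choice (i). Let $F_\infty$ and $Q_\infty$ be the functions obtained by setting $p=1$ and $V=0$ for $r>0$. Then $\phi=\Psi/F_\infty$ is Lipschitz. By dominated convergence, $\|F\phi\|\to\|\Psi\|$ and the upper limit of (3) is at most

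$$
\int F_\infty^2\Big(|\nabla_{x,y}\phi|^2+\sum Q_\infty\phi^2\Big)=-\int\Psi\nabla^2\Psi=\int_{S^5}\Phi^2\int(h'^2-\sigma^2h^2)<0 .
$$

The boundary terms at $x\to0$ vanish, since $x^2F_\infty^2$ is bounded and the radial derivative of $\phi$ is $O(x)$.

Now multiply $\phi$ by $\prod_{\rm cyc}[1-\chi(y/\lambda)]$. The affected region has volume $O(\lambda^3)$, and $F_\infty$ is bounded on it. The left side above therefore changes by $O(\lambda)$ and stays negative for small $\lambda$. A common contraction of $\phi$ and $\delta$ makes the limiting energy as negative as we wish. This proves the statement.

We also need a lower bound on $E_3$. For a length $L$, consider $\chi(R/L)$ and the three functions $[1-\chi(4r_{ik}/L)][1-\chi(4r_{jk}/L)]$. At every point at least one of the four equals 1. Dividing by the root of the sum of their squares gives a quadratic partition of unity with gradients at most $C/L$. On the support of each of the last three, two of the pair potentials are bounded by $C/L^2$. The IMS localization formula [15] yields

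$$
E_3\ge\min(E_{\rm in},-B_2)-C/L^2,
$$

where $E_{\rm in}$ is the lowest energy of states supported in $R\le L$. We fix $L$ once and for all so that $C/L^2<(B_3-B_2)/2$. Then

$$
E_{\rm in}\ge-\tfrac12(B_3-B_2)\quad\Longrightarrow\quad E_3>-B_3. \tag{11}
$$

These two bounds control the calibration. As a function of $D$, the energy $E_3$ is concave and nondecreasing. It is at most $-2B_3$ at $D=0$, and by (11) it exceeds $-B_3$ for large $D$. It therefore crosses $-B_3$ exactly once. Since $E_3$ is jointly continuous in $D$ and the three-body cutoffs, the fitted $D$ is continuous in those cutoffs.

Inserting the Thomas state into $H_3$ shows that the fitted value obeys

$$
D\ge\tfrac14B_3\exp\big[\min(\Lambda_0,\Lambda_y)^2r_0^2\big]. \tag{12}
$$

This exponential growth is the source of the regulator dependence. Although $w$ shrinks to a point, the region where $Dw$ is large does not, and its shape is inherited from $w$.

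For a $K$-admissible regulator, or for the standard one with $K=1$, Eq. (12) gives

$$
De^{-\Lambda_0^2R^2}\ge\tfrac14B_3\,e^{\Lambda^2r_0^2/2}\qquad\text{for }R\le r_0/(2K). \tag{13}
$$

Take $\delta\le r_0/(4K)$. Half of this term then dominates the coefficient of $\mathcal N_3$ in (5), which grows only polynomially in $\Lambda$. With choice (ii) we obtain, for large $\Lambda$ and all $N$,

$$
\Big\langle T+\sum V+\tfrac12D\sum e^{-\Lambda_0^2R^2}\Big\rangle\ge\tfrac12\int F^2|\nabla\phi|^2-\frac{CN}{\delta^2}. \tag{14}
$$

This proves the stability asserted in (A).

We next construct deeply bound droplets. The plan is to let a nearby third particle detune the pair resonance, as in the proposal of Minlos and Faddeev [16]. We do this with a tiny, effectively impenetrable core in the pair coordinate, whose effect does not grow with the number of spectators. It leaves a small negative scattering length, which cannot bind three bosons but binds many. For pure pair forces, binding by a negative scattering length was proved by Seiringer [17].

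Let $\delta\le L/2$ be any sufficiently small length. Put $a=\alpha\delta$ and $s=1/(\Lambda^2a)$, with $\alpha$ an absolute constant chosen below, and take

$$
\Lambda_0=\frac{\Lambda L}{2\delta},\qquad \Lambda_x=\frac{\Lambda L}{s}=aL\Lambda^3,\qquad \Lambda_y=\Lambda. \tag{15}
$$

For large $\Lambda$ this regulator is admissible with $K=L/(2\delta)$.

We first show that its fitted $D$ is below $D_1=e^{3\Lambda^2L^2}$. The first term of $D_1w$ is at least $e^{2\Lambda^2L^2}$ for $R\le2\delta$. For $R\le L$, each cyclic term is at least $e^{\Lambda^2L^2}\mathbf 1(x<s)$, which exceeds the $U$ of (10).

Apply (3) with choice (iii) and $D=D_1$ to a state supported in $R\le L$. Where $R\le2\delta$, the total coefficient of $\phi^2$ is positive. Elsewhere $X=0$ and at most one pair is closer than $\delta$. Since $f\ge c$ everywhere and $f\le C$ on $[\delta/2,\delta]$,

$$
\langle\psi|H_3|\psi\rangle\ge c\int|\nabla_{x,y}\phi|^2-\frac{Ca}{\delta^3}\sum_{\rm cyc}\int_{x\le\delta}\phi^2-o(1)\|\psi\|^2 .
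$$

Hardy's inequality gives $\int_{x\le\delta}\phi^2\le4\delta^2\int|\nabla_x\phi|^2$. Fixing $\alpha$ small enough, we get $E_{\rm in}\ge-o(1)$. By (11), the fitted coupling satisfies $D<D_1$.

Consider now configurations with all $r_{ij}\ge3s$ and all $R\ge6\delta$. Every exponent in (2) is then at least $\max(9\Lambda^2L^2,\Lambda^2R^2)$ in absolute value. For large $\Lambda$ it follows that

$$
Dw\le4e^{-\Lambda^2L^2}e^{-R^2/\delta^2}. \tag{16}
$$

We build a trial state on these configurations, setting $\delta=1$ for this step. Let $v(r)=\int_{3s}^rp^{-2}$. Take $f=0$ for $r\le3s$, $f=1$ for $r\ge1$, and

$$
f(r)=\frac{p(r)v(r)}{r\,p(1)v(1)}\le\frac1r\qquad\text{for }3s\le r\le1 .
$$

By (7), $v(1)-1\ge\int_{3s}^{6s}p^{-2}-6s\ge c$. Hence $f'(1^-)=1/v(1)-1+o(1)\le-c$.

Identity (3) still holds. By (9), $Q\le0$ wherever $f$ is smooth and positive. The kink at $r=1$ adds to $Q$ a radial Dirac term with the negative coefficient $f'(1^-)$. The kink at $3s$ does not contribute, because $F$ vanishes there.

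Let $\theta$ be the normalized one-particle ground state of a cube of side $\ell=N^{3/4}$, so that $\theta^2\le8/\ell^3$. With $R_{\min}$ the smallest hyperradius of any triple, put

$$
\psi=F\,\Theta\,G,\qquad \Theta=\prod_i\theta(\mathbf r_i),\qquad G=\min\{1,(R_{\min}-6)_+\}.
$$

On the support of $G$, no particle has two others within unit distance. There $X=0$ and

$$
F^2\le\sum_{\mathcal M}\prod_{ij\in\mathcal M}\frac{\mathbf 1(r_{ij}<1)}{r_{ij}^2},
$$

where $\mathcal M$ runs over all sets of disjoint pairs. Integrating one member of a pair against $\theta^2$ gives at most $C/\ell^3$. For large $N$ we have $\sum_{\mathcal M}(C/\ell^3)^{|\mathcal M|}\le e^{CN^2/\ell^3}\le2$, so $\|\psi\|^2\le2$. The terms of (3) are bounded as follows.

- In each pair, integrate a member on which the gradient does not act. This gives $\int F^2G^2|\nabla\Theta|^2\le CN/\ell^2$.
- The gradient of $G$ is bounded, and it vanishes unless some triple has $R\le7$. Integrate each pair not contained in that triple through a member outside it. The triple, with at most one pair inside, then gives $C/\ell^6$. Hence $\int F^2\Theta^2|\nabla G|^2\le CN^3/\ell^6$.
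- Fix two particles at unit distance. Under $\Theta^2$, all other distances exceed 7 with probability at least $1-CN^2/\ell^3\ge\frac12$, and then $F=G=1$. The Dirac terms therefore contribute at most $-cN^2/\ell^3$.

The sum is at most $-cN^{-1/4}+CN^{-1/2}$, which is negative for some absolute $N=N_*$. We restore units, use (16), and send any further particles far away. The result is

$$
E_N\le-\frac c{\delta^2}+o(1)\qquad(N\ge N_*), \tag{17}
$$

with the $N_*$ bound particles confined to a cube of side $C\delta$. The length $\delta$ is arbitrarily small and independent of $\Lambda$.

We can now treat the bulk. Place copies of this droplet in cubes separated by gaps of width $7\delta$, and give each of the fewer than $N_*$ remaining particles its own cube. For small $\delta$ the array fits at density $\rho$. Symmetrization does not change the energy, because different assignments of particles to cubes have disjoint supports. Pair interactions between cubes are negative. All triples obey (16), and each cell holds at most two particles, so by (4) the three-body energy is $o(1)N$. The regulator (15) therefore gives

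$$
e(\rho)\le-\frac c{\delta^2}+o(1). \tag{18}
$$

The opposite anisotropy raises the energy. For $\Lambda_y\gg\Lambda_x$ the force acts when one particle lies near the midpoint of two others. Such triples cannot be avoided at positive density. This follows from Roth's theorem [18]: *for every $\beta>0$ there is an integer $J\ge3$ such that each subset of $\{1,\dots,J\}$ with at least $\beta J$ elements contains three distinct numbers in arithmetic progression.*

Given a length $b$, take $\beta=\rho(b/4)^3/8$ and the corresponding $J$. Call a triple *aligned* if $y\le b/2$ and $x\le Jb/2$ for one of its labelings. Tile space with rows of $J$ cubic cells of side $b/4$. Three particles are aligned if they lie in one cell, or in three equally spaced cells of one row. A row without aligned triples thus holds fewer than $2\beta J$ particles.

For large $N$, the rows meeting the box have total volume at most $2N/\rho$. A configuration in the box without aligned triples therefore has at most $N/2$ particles. Deleting one particle from each aligned triple produces such a configuration. Hence every configuration of $N$ particles contains at least $N/2$ aligned triples.

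If $\Lambda_y\ge J\Lambda_x$, each of them contributes at least $De^{-\Lambda_y^2b^2/2}$ through the cyclic term of (2). Whenever (14) holds, we conclude that

$$
e(\rho)\ge\tfrac12De^{-\Lambda_y^2b^2/2}-C'. \tag{19}
$$

Take $b=r_0$ and the $J$-admissible regulator

$$
\Lambda_x=\Lambda,\qquad \Lambda_0=\Lambda_y=J\Lambda. \tag{20}
$$

Equations (12) and (19) then give $e(\rho)\ge\frac18B_3e^{J^2\Lambda^2r_0^2/2}-C'$, which tends to $+\infty$.

It remains to interpolate between the two regulators. Fix a large $\Lambda$; constants in this paragraph may depend on it. Let $\tau=(\Lambda_0,\Lambda_x,\Lambda_y,D)$ vary in a compact convex set with $D>0$ and all cutoffs at least $\Lambda$. The derivatives of $Dw$ with respect to $\tau$ are bounded by a multiple of $e^{-\Lambda^2R^2/2}$. Also, $Dw$ has a positive lower bound on triples within one cell. By (4),

$$
|H_N(\tau)-H_N(\tau')|\le C_1|\tau-\tau'|\sum_\nu n_\nu^3,\qquad \sum_\nu n_\nu^3\le C_2\big(H_N(\tau)+C_3N\big).
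$$

A product trial state bounds the energy per particle from above, uniformly in $N$. By the variational principle, the energy per particle is then Lipschitz in $\tau$, uniformly in $N$, both in the box and in free space. Since the fitted $D$ is continuous, so are $e(\rho)$, $E_N$ and $\inf_NE_N/N$ as functions of the three cutoffs.

Given $\epsilon$, choose $\delta$ so that (18) lies below $\epsilon$ for large $\Lambda$. The regulator (20) gives a value above $\epsilon$. The segment joining the cutoffs (15) and (20) is $K$-admissible with $K=\max\{J,L/(2\delta)\}$. The intermediate value theorem proves (A).

For (B), join (15) instead to $\Lambda_0=\Lambda_x=\Lambda_y=\Lambda$, where $E_N\ge-C'N$ by (14). By (17), every value of $E_N$ below $-C'N$ is attained. So is every saturation energy below $-C'$.

One might hope that agreement for small droplets would exclude this behavior. Result (C) shows that it does not. To prove it, note first that the standard coupling obeys $D<e^{2\Lambda^2L^2}$. Indeed, at that value the total potential is positive for $R\le L$, and (11) applies.

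For $N\le N_1$, let $\psi$ be the ground state of the standard Hamiltonian in a box so large that its energy $E$ is within $\eta/2$ of $E_N\le0$. Apply (13) and (14) with $\delta\le r_0/40$. They give $\int F^2|\nabla\phi|^2\le C'$. They also show that the set $\Omega$ on which all triples have $R>20\delta$ has probability $1-o(1)$.

Take a configuration in $\Omega$ and a labeled triple with $y<\delta$. Let $S$ consist of particle $k$ and any particle within $5\delta$ of it. Since $r_{ik},r_{jk}>8\delta$, the set $S$ contains neither $i$ nor $j$. At most one other particle lies within $10\delta$ of $k$, so $S$ is at least $5\delta$ from its complement. Thus $F$ stays constant when $S$ is translated rigidly so that $\mathbf y$ sweeps the ball $y<\delta$.

On this ball Hardy's inequality reads $\int\phi^2/y^2\le C\int(|\nabla\phi|^2+\phi^2/\delta^2)$. Multiply by $F^2$, integrate over the other coordinates, and sum over the possible sets $S$. This gives

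$$
\int_{\Omega\cap\{y<\delta\}}\frac{\psi^2}{y^2}\le C'. \tag{21}
$$

For $0<\lambda<1$, let $\zeta(y)$ vanish for $y\le\lambda^2\delta$, equal 1 for $y\ge\lambda\delta$, and be linear in $\ln y$ in between. Let $Z$ be its minimum over all labeled triples. By (21) and the eigenvalue equation for $\psi$,

$$
1-\|Z\psi\|^2\le C'\lambda^2+o(1),\qquad \langle Z\psi|H_N^{\rm std}-E|Z\psi\rangle=\tfrac12\int|\nabla Z|^2\psi^2\le\frac{C'}{\ln^2\lambda}+o(1).
$$

Fix $\lambda$ so that $Z\psi$ has standard energy below $E+\eta/4$ for large $\Lambda$, and put $\Lambda_y=2L\Lambda/(\lambda^2\delta)$. On the support of $Z$, each cyclic term of $Dw$ is at most $e^{-2\Lambda^2L^2}$, whatever the value of $\Lambda_x$. Adding these positive terms therefore raises $E_N$ by at most $\eta$.

Finally, apply (19) with the fixed length $b=r_0\Lambda/\Lambda_y$ and with $\Lambda_x=\Lambda_y/J$. Since $D\ge\frac14B_3e^{\Lambda^2r_0^2}$, we get $e(\rho)\to+\infty$. This proves (C).

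The same estimates constrain the pair distribution function. The mean number of neighbors within distance $s$ is

$$
n(s)=\frac2N\Big\langle\sum_{i<j}\mathbf 1(r_{ij}<s)\Big\rangle=4\pi\rho\int_0^sr^2g(r)\,dr .
$$

For a $K$-admissible regulator, fix $\delta$ as in (14). Equations (5) and (13), now with choice (iii), give $H_N+\sum U\ge-CaN/\delta^3$. Choose $a\le\delta$ with $Ca/\delta^3\le B/2$. A state with $\langle H_N\rangle\le-BN$ then has $\langle\sum U\rangle\ge BN/2$. For $1/\Lambda\le s\le a/2$, Eq. (10) gives $U\le C\,\mathbf 1(r<s)/(as)$. Hence

$$
n(s)\ge c\,aBs,\qquad\text{that is,}\qquad \frac3{s^3}\int_0^sr^2g(r)\,dr\ge\frac{c\,aB}{\rho s^2}. \tag{22}
$$

This proves (D), and it includes the standard regulator. A $1/r^2$ law is expected from the contact relations [19] and was seen in Ref. [4]. Equation (22) shows that binding alone forces a peak of at least this size, uniformly in $N$ and $\Lambda$. As long as the energy per atom stays below a negative constant, $g(r)$ cannot converge, even weakly, to a bounded function. The approach to the HFDHE2 correlation hole observed in Ref. [5] therefore cannot continue to $\Lambda=\infty$ in a bound liquid.

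To summarize, an LO interaction fitted to the dimer and the ground-state trimer gives every real value of the bulk energy at a given density, at arbitrarily large cutoffs and within a family of Gaussian regulators. The experimental $-7.17$ K is among these values, so the remaining discrepancy in Ref. [5] can be removed without higher orders. For the same reason, such agreement tests the choice of regulator together with the EFT. At unitarity, (B) shows that the ratio of bulk to trimer binding is unbounded within this family.

These results are asymptotic in $\Lambda$ and do not contradict the finite-cutoff data of Refs. [2–5]. We have not estimated $N_*$, and we do not claim that the tetramer is affected or that the states in (A) are homogeneous liquids. Nonlocal regulators, calibrations that retain deeper trimers, and fermionic matter are not covered. For the local scheme used in Monte Carlo studies of helium, a prediction of the equation of state requires information on the three-body force beyond the trimer energy.
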